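\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\bn}{\par\bigskip\noindent}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathbb U}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ci}{ci}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Symmetrical completeness and o-minimality]{Symmetrically complete
o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ordered structure is symmetrically complete if each chain of closed
bounded intervals has a common point. We prove that an o-minimal
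structure has a symmetrically complete elementary extension if and only
if it defines no approximate exponential function on an interval of
infinite length. This generalizes the extension theorems of Shelah and
of Kuhlmann, Kuhlmann and Shelah for ordered fields and abelian groups,
and it gives a complete answer to a question of Malliaris. For
expansions of fields we determine the ordered fields underlying such
extensions and compute their least cardinality.
\end{abstract}
\maketitle

\section{Introduction}
Shelah showed in \cite{S2} that each ordered field has an extension in
which every chain of closed bounded intervals has a common point.
K.~Kuhlmann, F.-V.~Kuhlmann and Shelah \cite{KKS} described the ordered
fields and abelian groups with this property in terms of power series,
and they proved a stronger extension theorem that covers both. Real
closed fields and divisible ordered abelian groups are the two basic
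o-minimal structures, and in 2013 Malliaris asked whether Shelah's
theorem holds for other o-minimal theories. The question is recorded in
the 2016 version of \cite{S2}, where the theorem is shown to fail for
the theory of the real exponential field. In the present paper we
determine exactly when it holds. Our o-minimal structures are densely
ordered without endpoints, and they need not expand a group.

A \textbf{cut} of an ordered set is a partition $C=(D,E)$ with $D<E$; we
allow a side to be empty. Its \textbf{cofinality} is the pair
$(\cf D,\ci E)$, where $\ci$ stands for coinitiality. We also call the
two entries the cofinalities of the sides. Each is $0$, $1$ or an
infinite regular cardinal. The cut is a \textbf{gap} if both entries are
infinite, and a \textbf{jump} if neither is. A gap is \textbf{symmetric}
if $\cf D=\ci E$. A cut is \textbf{balanced} if
\[
\max\{\aleph_0,\cf D\}\>=\>\max\{\aleph_0,\ci E\}\>.
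\]
A dense order without endpoints is \textbf{symmetrically complete} if it
has no symmetric gap; this is equivalent to the condition on chains of
intervals \cite[Proposition~1]{KKS}. It is \textbf{extremely
symmetrically complete}, in the terminology of \cite{KKS}, if it has no
balanced cut.

A \textbf{field interval} of an o-minimal structure $M$ is an open
interval $R$, possibly unbounded, with definable operations that make it
an ordered field under the order of $M$. An \textbf{exponential of
length $\ell$} on $R$ is a definable differentiable function
$g:[0,\ell]\to R$ such that
\[
g(0)=1\quad\mbox{and}\quad g\>\leq\> g'\>\leq\> 2g\>.
\]
It is \textbf{long} if $\ell$ is infinite, that is, larger than all
natural numbers of $R$. We say that $M$ has a long exponential if one of
its field intervals does. In Section~\ref{sectprf} we will prove:

\begin{theorem}\label{main}
Take an o-minimal structure $M$ with theory $T$, and set
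$\mu=|M|+|T|+\aleph_1$.
\sn
a) \ $M$ has a symmetrically complete elementary extension if and only
if $M$ has no long exponential.
\sn
b) \ $M$ has an extremely symmetrically complete elementary extension if
and only if no model of $T$ has a long exponential.
\sn
In both cases the extension can be chosen so that it has no monotone
sequence of length $\mu^+$, has cardinality at most $2^\mu$, and embeds
over $M$ in every elementary extension of $M$ with the same completeness
property.
\end{theorem}

Divisible ordered abelian groups have no field intervals. Real closed
fields have no long exponentials, as the next corollary shows. So the
extension theorem \cite[Theorem~7]{KKS} is a special case of part b).

By an \textbf{o-minimal field} we mean an o-minimal expansion of a real
closed field. It is \textbf{polynomially bounded} if each definable
function $f(y)$ satisfies $|f(y)|\leq y^n$ for some $n\in\N$ and all
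large $y$.

\begin{corollary}\label{poly}
Take a nonarchimedean o-minimal field $M$ whose theory has an
archimedean model. Then the following are equivalent:
\sn
a) \ $M$ has a symmetrically complete elementary extension,
\sn
b) \ $M$ has no long exponential,
\sn
c) \ $M$ is polynomially bounded.
\end{corollary}

This applies, for instance, to the field of reals with restricted
analytic functions. Without an archimedean model, c) does not imply a);
see Remark~\ref{example}.

For fields we can say much more. Call two positive infinite elements of
an ordered field $K$ equivalent if each is bounded by a power of the
other. The classes, ordered by size, form the \textbf{rank} $\rk K$. The
\textbf{depth} $d(K)$ is the least infinite cardinal $\rho$ such that
$K$ has no strictly increasing sequence of length $\rho$. We write
$2^{<\theta}=\sup_{\rho<\theta}2^\rho$.

\begin{theorem}\label{fields}
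Take a nonarchimedean o-minimal field $M$ that has no long exponential.
\sn
a) \ A symmetrically complete ordered field $K$ is isomorphic to the
underlying ordered field of an elementary extension of $M$ if and only
if $\rk M$ embeds in $\rk K$.
\sn
b) \ The least cardinality of a symmetrically complete elementary
extension of $M$ is $2^{<\theta}$, where $\theta=\max\{d(M),\aleph_2\}$.
\end{theorem}

Thus the additional structure on $M$ puts no restriction on the fields
that can occur. Part b) also shows that the bound $2^\mu$ in
Theorem~\ref{main} is optimal for every $\mu\geq\aleph_1$: take a real
closed field of cardinality $\mu$ with an increasing sequence of
length~$\mu$.

\begin{remark}
Several ideas used below come from earlier work. Filling symmetric gaps
until none is left, the resulting embedding property, and the notion of
depth are due to Shelah \cite{S2}. For pure real closed fields he states
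the bound $2^{|K|^++\aleph_1}$ and develops finer estimates through the
depth; Theorem~\ref{fields}~b) gives the exact value. The necessity of
the condition in Theorem~\ref{main}~a) is a local version of his
argument for arithmetic, see \cite[Theorem~2.2]{S1} and
\cite[Theorem~1.2]{S2}. A related obstruction for power series fields
appears in \cite{KKS2}. The main new point is that there is no other
obstruction.

For polynomially bounded theories with an archimedean model,
Lemma~\ref{rank} is closely related to the valuation property of van den
Dries and Speissegger, which Tressl \cite{Tr} used to analyze cuts.
Spherical completions of o-minimal fields are studied in \cite{Fr}. We
give a direct proof because under our hypothesis the natural valuation
need not be $T$-convex. The use of difference functions in
Lemma~\ref{group} is borrowed from the theory of semi-bounded structures
\cite{Pe}. The ordered set built in Section~\ref{sectprf} follows the
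method of Hausdorff \cite{Hd} and of \cite{KKS}.
\end{remark}

\section{Preliminaries and notations}\label{sectprel}
\subsection{Cuts and definable closure}
We work in a sufficiently saturated model $\U$ of a complete o-minimal
theory $T$. Models are small elementary substructures of $\U$, and
``definable'' allows parameters. We use the monotonicity theorem, cell
decomposition and the exchange property without comment; see
\cite{vdD,PiS}. The letters $A,B$ denote definably closed sets, and
$A\gen{x}$ is the definable closure of $A$ together with~$x$.

The cuts of $A$ correspond to the nonalgebraic $1$-types over $A$. If
$B\supseteq A$ omits a cut of $A$, then this cut has a unique extension
to $B$, which has the same cofinality. A formula over $A$ that holds for
a realization of a gap holds on an interval \textbf{around} the gap,
that is, an interval with one endpoint in each side.

Suppose that $x$ realizes the cut $C$ of $A$ and that
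$y\in A\gen{x}\setminus A$ realizes $C'$. Then an $A$-definable
continuous strictly monotone bijection between intervals maps the
realizations of $C$ onto those of $C'$. We call $C$ and $C'$
\textbf{equivalent}. Every $B\supseteq A$ that realizes one of them
realizes the other. Their cofinalities agree, up to the order of the two
entries and up to exchanging $0$ and $1$.

The jumps of $A$ are the isolated nonalgebraic types, and $A$ is a model
if and only if it has no jumps. Inside any model containing $A$ we can
realize jumps one after another until none is left. The result is a
model $\Pr(A)$ that is atomic over $A$, see \cite{PiS}.

Let $x$ realize a gap $C$ of a model $N$. We denote by $G_C$ the
\textbf{group of germs} at $C$ of the $N$-definable functions $f$ such
that $f(x)$ realizes $C$. These germs are increasing, since for a
decreasing one the formula $f(y)>y$ would define the gap. We order $G_C$
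by the value at $x$. Inversion reverses this order, so $\cf G_C=\ci
G_C$. The realizations of $C$ in $N\gen{x}$ are precisely the elements
$f(x)$ with $f\in G_C$.

\subsection{Group intervals and field intervals}
A \textbf{group interval} is a closed interval $I$ with a definable
partial addition that makes it isomorphic to an interval $[-e,e]$ of an
ordered abelian group. Following \cite{EPR}, an interval is
\textbf{gp-short} if it is a finite union of points and open intervals
that carry a definable structure of generalized group-interval. We need
only the following properties of this notion, for which see
\cite[Sections~3 and~4]{EPR}. It is preserved by definable continuous
injections. Each instance is witnessed by a formula in the endpoints. A
gap inside a gp-short interval lies inside a group interval.

We will apply three known theorems.
\sn
{\bf (T1)} \cite[Theorem~2]{EPR} \ If $I,J$ are open intervals and
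$F:I\times J\to\U$ is definable, continuous and strictly monotone in
each variable, then $I$ or $J$ is gp-short.
\sn
{\bf (T2)} \cite[Theorem~1.2]{PeS} \ A group interval $I$ of $\U$
contains a field interval or is \textbf{linear}. The latter means that
$I$ is an interval of an ordered vector space over an ordered division
ring, in which all definable subsets of the powers $I^n$ are definable.
\sn
{\bf (T3)} \cite[Theorem~1.1]{OPP} \ An infinite field definable in an
o-minimal field $R$ is definably isomorphic to $R$ or to $R(\sqrt{-1})$.

\smallskip
By quantifier elimination, a definable function on a linear group
interval, in any number of variables, consists of finitely many affine
pieces. If a group interval of a model $N$ is not linear, then by
elementarity it contains a field interval of $N$.

A field interval with its induced structure is an o-minimal field. It is
in definable increasing bijection with each of its open subintervals.
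Hence these are field intervals too, and by (T3) any two overlapping
field intervals are definably isomorphic. The isomorphism is unique,
because the fixed field of a definable automorphism contains an
interval. By compactness, the isomorphisms between overlapping members
of a definable family of field intervals are uniformly definable.

\subsection{Some facts about monotone sequences}
Monotone sequences are always strictly monotone, and a
\textbf{$\kappa$-sequence} is a monotone sequence of length $\kappa$. We
define the depth of an ordered abelian group as for fields.

\begin{lemma}\label{seq}
1) \ If $\kappa$ is regular and infinite, an ordered set without
$\kappa$-sequences has at most $2^{<\kappa}$ elements.
\sn
2) \ Let $\kappa$ be regular and uncountable. If an ordered abelian
group has a $\kappa$-sequence, then so does its set of archimedean
classes. If an ordered field has a $\kappa$-sequence, then so do its
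value group under the natural valuation and its rank.
\sn
3) \ The depth of a nontrivial ordered abelian group is regular.
\end{lemma}
\begin{proof}
1): This is classical. Choose a point, split the rest into the parts
below and above it, and continue transfinitely in each part. Follow the
parts that contain a given element $a$. The points chosen below $a$
increase and those above $a$ decrease, so $a$ is chosen at a stage
$<\kappa$. There are at most $2^{<\kappa}$ parts at such stages.

\sn
2): Let $(a_\alpha)_{\alpha<\kappa}$ be increasing, let $v$ be the
natural valuation, and suppose that the value set has no
$\kappa$-sequence. For each $\alpha$ the values $v(a_\beta-a_\alpha)$
are nonincreasing in $\beta>\alpha$, hence eventually equal to some
$\gamma_\alpha$. The $\gamma_\alpha$ are nondecreasing, hence eventually
constant. After passing to a subsequence, all differences have the same
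value. This gives a $\kappa$-sequence in an archimedean component, which
is a subgroup of $\R$, a contradiction. For a field we apply this twice,
since the rank is the reversed value set of the value group.

\sn
3): Suppose that the depth $\rho$ is singular. Take regular cardinals
$\rho_i>\tau:=\cf\rho$, $i<\tau$, that increase to $\rho$. Let
$\Delta_i$ be the set of all $h$ such that $[0,|h|]$ contains no
$\rho_i$-sequence. The $\Delta_i$ form an ascending chain of convex
subgroups.

If the chain is constant from $i$ on, take an increasing sequence of
order type $\rho_i\cdot\tau$. It yields $\tau$ consecutive intervals
whose lengths lie outside all $\Delta_j$. If the chain is not eventually
constant, there are a cofinal set of indices $i$ and positive
$h_i\notin\Delta_i$ such that $h_i\in\Delta_j$ for all later indices $j$
of this set. Then the intervals $[h_i,2h_i]$ are disjoint and
increasing. In both cases we can concatenate increasing
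$\rho_i$-sequences for cofinally many $i$. The result has length $\rho$,
a contradiction.
\end{proof}

For a convex subgroup $H$ we denote by $H^+$ the cut immediately above
$H$. The convex subrings $V$ of an ordered field $K$ correspond to the
cuts $(D,E)$ of $\rk K$, where $D$ consists of the classes that meet
$V$. If $E\ne\emptyset$, then $V^+$ is a gap of cofinality
\begin{equation}\label{Vcof}
(\max\{\aleph_0,\cf D\},\,\max\{\aleph_0,\ci E\})\>.
\end{equation}
If $E=\emptyset$, then $V=K$, and the lower side of $V^+$ has cofinality
$\max\{\aleph_0,\cf D\}$.

\section{Analysis of cuts in field intervals}
We begin with the obstruction.

\begin{proposition}\label{obstr}
A symmetrically complete o-minimal structure has no long exponential.
\end{proposition}
\begin{proof}
Suppose that $g$ is an exponential of infinite length $\ell$. It is
positive and increasing. The mean value theorem gives $g(t)\geq 1+t$,
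$g(t+1)\geq 2g(t)$ and $g(t+\frac14)\leq 2g(t)$. Hence $F(t):=g(2t)$ is
increasing on $[0,\ell/2]$, is finite at finite arguments, and satisfies
\[
F(t)\geq 1+t\quad\mbox{and}\quad F(t+1)\geq 4F(t)\>.
\]
For all $n\in\N$ and all ordinals $\alpha$ we will choose
$b^n_\alpha\in[0,\ell/2]$, strictly decreasing in $\alpha$, such that
the elements
\[
a^n_\alpha\>:=\>b^n_\alpha-F(b^{n+1}_\alpha)
\]
are nonnegative and nondecreasing in $\alpha$. This is a contradiction,
since the structure is a set.

Set $b^0_0=\ell/2$ and define $b^{n+1}_0$ by $F(b^{n+1}_0)=b^n_0$. This
is possible because inductively all $b^n_0$ are infinite. At a successor
stage we have $b^n_\alpha\geq1$, and we set
$b^n_{\alpha+1}=b^n_\alpha-1$. Then
\[
a^n_{\alpha+1}-a^n_\alpha\>=\>F(b^{n+1}_\alpha)-F(b^{n+1}_{\alpha+1})-1
\>\geq\>F(b^{n+1}_{\alpha+1})\>.
\]
At a limit stage $\delta$, symmetrical completeness lets us choose
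$b^n_\delta\in\bigcap_{\alpha<\delta}[a^n_\alpha,b^n_\alpha]$ for each
$n$. For $\alpha<\delta$ we obtain
$a^n_\delta\geq a^n_{\alpha+1}-F(b^{n+1}_{\alpha+1})\geq a^n_\alpha$, as
required.
\end{proof}

For the rest of this section, $R$ is a nonarchimedean field interval of
a model $M$, and we assume that there is no long exponential on $R$.

\begin{lemma}\label{unif}
For each definable family of partial functions on $R$ there is $n\in\N$
such that no member restricts to an exponential of length $n$.
Consequently, $R$ has no long exponential in any elementary extension of
$M$.
\end{lemma}
\begin{proof}
The set of lengths that occur is definable. If it contained all positive
integers, then by o-minimality it would contain an infinite element,
because $\N$ is bounded in $R$ and has no supremum. The existence of the
bound $n$ is a first order statement, and every function definable in an
extension belongs to an $M$-definable family.
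\end{proof}

\begin{lemma}\label{logder}
For each definable $f:R\to R$ there are $m\in\N$ and a finite nonempty
set $Z\subset R$ such that $f$ is differentiable outside $Z$ and
\[
|f'(y)|\cdot\dist(y,Z)\>\leq\>m\,|f(y)|\quad\mbox{for all }y\notin Z\>.
\]
\end{lemma}
\begin{proof}
Wherever they are defined, set $h=f/f'$ and
\[
g_y(t)\>=\>f\bigl(y+\tfrac32\,t\,h(y)\bigr)\big/f(y)\>.
\]
Take $n$ from Lemma~\ref{unif} for the family $(g_y)$, and set $m=6n$.
Choose $Z$ so that on each component of $R\setminus Z$ the function $f$
is $C^2$, and either $f'=0$, or $ff'$ has no zero and one of
$|h'|\geq1/m$, $|h'|<1/m$ holds throughout.

Suppose that the inequality fails at $y$. Then the component of $y$
contains the closed interval of radius $m|h(y)|$ around $y$. If
$|h'|\geq1/m$, then $h$ has a zero in this interval, which is
impossible. So $|h'|<1/m$. For $t\in[0,n]$ the point
$y_t=y+\frac32t\,h(y)$ has distance at most $\frac m4|h(y)|$ from $y$.
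Therefore $h(y_t)/h(y)\in[\frac34,\frac54]$, and
\[
\frac{g_y'(t)}{g_y(t)}\>=\>\frac32\cdot\frac{h(y)}{h(y_t)}\>\in\>[1,2]\>.
\]
So $g_y$ is an exponential on $[0,n]$, contrary to the choice of $n$.
\end{proof}

\begin{lemma}\label{rank}
Let $V,W$ be convex subrings of $R$. Suppose that $y$ realizes $V^+$ and
that $z\in M\gen{y}$ realizes $W^+$. Then $V=W$, and $z\leq y^k$ and
$y\leq z^k$ for some $k\in\N$. In particular, if $V^+$ is a gap, then
$\cf G_{V^+}=\aleph_0$.
\end{lemma}
\begin{proof}
By exchange the situation is symmetric, so we may assume that
$V\subseteq W$. Write $z=f(y)$ with $f$ definable over $M$, and take $m$
and $Z$ from Lemma~\ref{logder}. Choose $c\in V$, $c\geq1$, such that
$f>0$ on $[c,y]$ and $c\geq2|\zeta|$ for all $\zeta\in Z\cap V$. Every
$\zeta\in Z\setminus V$ satisfies $|\zeta|>2y$. So for $t\in[c,y]$ we
have $\dist(t,Z)\geq t/2$, and hence $t|f'(t)|\leq2mf(t)$. Thus
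$t^{-2m}f(t)$ is nonincreasing and $t^{2m}f(t)$ is nondecreasing on
$[c,y]$, which gives
\[
f(c)\,y^{-2m}\>\leq\>z\>\leq\>f(c)\,y^{2m}\>.
\]
If $f(c)\notin W$, then $y^{4m}<f(c)$ and $z\geq\sqrt{f(c)}$. This is
impossible, as $\sqrt{f(c)}$ is an element of $R$ above $W$. So
$f(c)\in W$. If $V\ne W$, then $y$ is bounded by an element of $W$, and
so is $z$, which is again impossible. Hence $V=W$ and $z\leq y^{2m+1}$.
The other inequality follows by symmetry. Finally, all powers of $y$
realize $V^+$, and we have shown that they are cofinal among its
realizations in $M\gen{y}$.
\end{proof}

\section{Analysis of cuts in o-minimal structures}
We now show that a group of germs of large cofinality leads first to a
group interval and then to a field interval.

\begin{lemma}\label{trivial}
If a gap $C$ of a model $N$ does not lie inside a group interval, then
the $\emptyset$-definable germs are cofinal in $G_C$. In particular,
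$\cf G_C\leq|T|$.
\end{lemma}
\begin{proof}
Let $x$ realize $C$. By induction on the number of parameters, it
suffices to show the following for $A\subseteq N$ and $a\in N$: every
$A\gen{a}$-definable $f\in G_C$ is bounded above by an $A$-definable
element of $G_C$. Write $f=F(\cdot,a)$ with $F$ definable over $A$. We
may assume that $f(x)\notin A\gen{x}$. Then $(x,a)$ is generic over $A$.
It lies in an $A$-definable open cell $W$ on which $F$ is continuous
and, in each variable, constant or strictly monotone. It is not constant
in the first variable since $f$ is not, nor in the second since
$f(x)\notin A\gen{x}$.

Let $s\in A\gen{x}\cup\{\infty\}$ be the supremum of $F(x,\cdot)$ on the
fiber $W_x$. If $s$ realizes $C$, we are done. Otherwise $s>d$ for some
$d$ in the upper side of $C$, and $F(x,t)=d$ for a unique $t\in W_x$.
Write $t=\tau(x)$ with $\tau$ definable over $N$. There is an interval
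$(c,c')$ around $C$ on which $\tau$ is constant or monotone, both $a$
and $\tau(y)$ lie in $W_y$, and $\tau(y)$ is on the same side of $a$ as
$t$. Let $J$ be the open interval between $a$ and $t$. By the
monotonicity of $\tau$, we have $I\times J\subseteq W$ for $I=(c,x)$ or
for $I=(x,c')$.

By (T1), $I$ or $J$ is gp-short, and $F(x,\cdot)$ maps $J$ onto
$(f(x),d)$. So some gp-short interval has one endpoint in $N$ while the
other one realizes $C$. The formula witnessing this remains true when we
replace the latter endpoint by a nearby element of $N$ on either side of
$C$. Hence $C$ lies inside a gp-short interval of $N$, and so inside a
group interval. This contradicts our hypothesis.
\end{proof}

For a regular cardinal $\kappa>|T|$ we consider the following property
of a model $N$:
\sn
{\bf (P$_\kappa$)} \ every cut of $N$ with a side of cofinality $\kappa$
is a gap whose group of germs has cofinality $\kappa$.

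\begin{lemma}\label{group}
Assume that $N$ satisfies {\rm(P$_\kappa$)}. If a group interval $I$ of
$N$ contains a $\kappa$-sequence, then so does a field interval of $N$.
\end{lemma}
\begin{proof}
We apply part 2) of Lemma~\ref{seq} to the ordered group generated by
$I=[-e,e]$. We obtain a $\kappa$-sequence of archimedean classes below
that of $e$. It determines a convex subgroup $H\subset I$ such that
$H^+$ has a side of cofinality $\kappa$. By (P$_\kappa$), $H^+$ is a gap
and $G:=G_{H^+}$ has cofinality $\kappa$. Near this gap all elements are
smaller than any given $e/n$, so the sums below are defined in $I$. If
$I$ is not linear, then by (T2) and a translation, $(0,\varepsilon)$ is
a field interval for all sufficiently small $\varepsilon>0$.

Call $f$ affine on an interval if $f(y+t)-f(y)$ depends only on $t$
there. A definable function that is locally affine on an interval is
affine on it. Indeed, the germ at $0$ of $t\mapsto f(y+t)-f(y)$ is
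locally constant in $y$, hence constant. So for each $t$ the function
$y\mapsto f(y+t)-f(y)$ is locally constant, hence constant. We
distinguish two cases.

\sn
I) \ Some $f\in G$ is not affine on any interval around $H^+$. Then
there is an interval around $H^+$ on which $f$ is continuous, increasing
and nowhere locally affine. So $I$ is not linear, and we fix a field
interval $(0,\varepsilon)$. Take a smaller closed interval $Y$ around
$H^+$. By uniform continuity, for all small $t>0$ the function
$\Delta_t(y)=f(y+t)-f(y)$ maps $Y$ into $(0,\varepsilon)$.

Suppose that each of these $\Delta_t$ is constant on some subinterval of
$Y$. Then the set of $(y,t)$ such that $\Delta_t$ is constant near $y$
has dimension $2$ and contains an open box. On this box,
$f(y+t)=f(y)+u(t)$ for some function $u$. Hence
$f(y+t+s)-f(y+t)=u(t+s)-u(t)$ for small $s$, independently of $y$. So
$f$ is affine somewhere, a contradiction. Therefore some $\Delta_t$ is
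strictly monotone around $H^+$. It maps a $\kappa$-sequence approaching
$H^+$ into $(0,\varepsilon)$.

\sn
II) \ Every $f\in G$ is affine around $H^+$. Then
$\lambda_f(t):=f(y+t)-f(y)$ is an increasing additive function on an
interval $[0,t_f]$ with $t_f>H$, and it maps $H^{\geq0}$ onto itself. A
definable additive function on an interval $[0,t]$ is zero or strictly
monotone. So for $f,g\in G$, either $\lambda_g>\lambda_f$ on $H^{>0}$,
or $\lambda_g\leq\lambda_f$ on their common domain. In the latter case,
for $x$ realizing $H^+$ and large $c\in H$ we have
$g(x)-f(x)\leq g(c)-f(c)\in H$, and thus $g(x)<2f(x)$.

As $G$ is closed under doubling and has cofinality $\kappa$, we can
choose $f_i\in G$, $i<\kappa$, with $f_0(x)\geq2x$ and
$f_j(x)\geq2f_i(x)$ for $i<j$. Their slopes $\lambda_i:=\lambda_{f_i}$
satisfy
\[
t\><\>\lambda_i(t)\><\>\lambda_j(t)\quad\mbox{for }t\in H^{>0}
\mbox{ and }i<j\>.
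\]
Fix $t_0\in H^{>0}$. Since $\kappa>|T|$, infinitely many $\lambda_i$
restrict to members of one definable family of additive maps
$[0,t_0]\to I$. A member is determined by its value $u$ at $t_0$, so the
family can be written as a definable function $\Lambda(u,t)$ on a subset
of $I^2$. If $I$ were linear, the finitely many affine pieces of
$\Lambda$ would allow only finitely many maps $\Lambda(u,\cdot)$. So $I$
is not linear, and there is a field interval $(0,\varepsilon)$ with
$\varepsilon\in H$. It contains the $\kappa$-sequence
$(\lambda_i^{-1}(\varepsilon))_{i<\kappa}$.
\end{proof}

We combine these results.

\begin{proposition}\label{terminal}
A model that satisfies {\rm(P$_\kappa$)} and has no long exponential
contains no $\kappa$-sequence.
\end{proposition}
\begin{proof}
A $\kappa$-sequence determines a cut with a side of cofinality $\kappa$.
By (P$_\kappa$) and Lemma~\ref{trivial}, this cut lies inside a group
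interval. By Lemma~\ref{group}, some field interval $R$ contains a
$\kappa$-sequence, and so does $\rk R$ by Lemma~\ref{seq}. Hence $R$ is
nonarchimedean and has a convex subring $V$ such that $V^+$ has a side
of cofinality $\kappa$. Now (P$_\kappa$) contradicts Lemma~\ref{rank}.
\end{proof}

\section{Construction of symmetrically complete extensions}
We say that $B$ is \textbf{constructed over} $A$ if
$B=A\gen{x_\beta\mid\beta<\alpha}$, where each $x_\beta$ realizes a
balanced cut $C_\beta$ of $A_\beta:=A\gen{x_\gamma\mid\gamma<\beta}$.
Jumps are balanced, so $\Pr(A)$ is constructed over $A$.

For $X\subseteq\alpha$ we set $A_X=A\gen{x_\gamma\mid\gamma\in X}$. A
\textbf{support} of $\beta$ is a set $s_\beta\subseteq\beta$ such that
$A_{s_\beta}$ contains a cofinal subset of the lower side and a
coinitial subset of the upper side of $C_\beta$. Once supports have been
chosen, we call $X$ \textbf{closed} if $s_\beta\subseteq X$ for all
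$\beta\in X$.

\begin{lemma}\label{constr}
Let $B$ be constructed over $A$, and let $C$ be a cut of $A$ that is
realized in $B$.
\sn
1) \ For some $\beta$, the cut $C$ is omitted in $A_\beta$ and its
extension is equivalent to $C_\beta$. In particular, $C$ is balanced.
\sn
2) \ There is a realization $x\in B$ of $C$ such that $B$ is constructed
over $A\gen{x}$.
\sn
3) \ If $X$ is closed, then $B$ is constructed over $A_X$.
\end{lemma}
\begin{proof}
1): Take the least $\beta$ such that $A_{\beta+1}$ realizes $C$.

\sn
2): With this $\beta$, let $x\in A_{\beta+1}$ realize $C$. Then
$A_{\beta+1}=A_\beta\gen{x}$. For $\gamma<\beta$, the set
$A_\gamma\gen{x}$ omits $C_\gamma$. Otherwise $C_\gamma$ would be
equivalent to the extension of $C$ to $A_\gamma$, and $C$ would be
realized in $A_{\gamma+1}$. So $x_\gamma$ realizes a balanced cut of
$A_\gamma\gen{x}$, and the $x_\gamma$ with $\gamma\ne\beta$ construct
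$B$ over $A\gen{x}$.

\sn
3): It suffices to show that $A_{\beta\cup X}$ omits $C_\beta$ whenever
$\beta\notin X$, for then the $x_\beta$ with $\beta\notin X$ construct
$B$ over $A_X$. If not, there is $\gamma\in X$, $\gamma>\beta$, such
that $C_\beta$ is omitted in $A':=A_{\beta\cup(X\cap\gamma)}$ and
realized in $A'\gen{x_\gamma}$. Then the cuts of $x_\beta$ and
$x_\gamma$ over $A'$ are equivalent. So the cut of $x_\gamma$ over $A'$
is realized in $A'\gen{x_\beta}\subseteq A_\gamma$. Since
$s_\gamma\subseteq X\cap\gamma$, this realization also realizes
$C_\gamma$. But $C_\gamma$ is a cut of $A_\gamma$, a contradiction.
\end{proof}

The next result will show that our constructions terminate.

\begin{proposition}\label{bound}
Take a model $M$ and a regular cardinal $\kappa>|M|+|T|+\aleph_1$. If a
model $N$ is constructed over $M$ and has no long exponential, then it
has no $\kappa$-sequence.
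\end{proposition}
\begin{proof}
Suppose the contrary. Take the first stage $A$ of the construction that
contains a $\kappa$-sequence, and replace $N$ by $\Pr(A)\subseteq N$.
Now all cuts used in the construction have cofinalities $<\kappa$, so we
can choose all supports of cardinality $<\kappa$. Every set of fewer
than $\kappa$ indices then lies in a closed set $X$ with $|X|<\kappa$
for which $M_X$ is a model. We obtain a continuous chain of models
$N_\delta=M_{X_\delta}$, $\delta<\kappa$, with $X_\delta$ closed and
$|N_\delta|<\kappa$, whose union $N'$ contains a $\kappa$-sequence. By
Lemma~\ref{constr}, $N$ is constructed over each $N_\delta$. We will
show that $N'$ satisfies (P$_\kappa$), which contradicts
Proposition~\ref{terminal}.

Take a cut $C$ of $N'$ with a side of cofinality $\kappa$, and let
$C_\delta$ denote its restriction to $N_\delta$. Since
$|N_\delta|<\kappa$, each side of $C$ of cofinality $\kappa$ contains a
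realization of $C_\delta$. For all $\delta$ in a closed unbounded set
$S\subseteq\kappa$ of limit ordinals, the following hold:
\sn
$\bullet$ \ $(N_\delta,C_\delta)\prec(N',C)$ in the language with a
predicate for the lower side;
\sn
$\bullet$ \ if a side of $C$ has cofinality $\kappa$, then the
corresponding side of $C_\delta$ has cofinality $\cf\delta$.
\sn
For a cardinal $\rho$, set $\rho^\sharp=\aleph_1$ if $\rho\leq\aleph_0$,
and $\rho^\sharp=\aleph_0$ otherwise. A cut whose sides have
cofinalities $\rho$ and $\rho^\sharp$ is not balanced. As
$\kappa\geq\aleph_2$, there are arbitrarily large $\delta\in S$ with
$\cf\delta=\rho^\sharp$.

If the other side of $C$ had cofinality $\rho<\kappa$, then the same
would be true of $C_\delta$ for large $\delta$. Choosing $\delta\in S$
with $\cf\delta=\rho^\sharp$, we would get a cut of $N_\delta$ that is
realized in $N$ but not balanced, contrary to Lemma~\ref{constr}. So $C$
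has cofinality $(\kappa,\kappa)$.

Now suppose that $\rho:=\cf G_C\ne\kappa$. Then $\rho<\kappa$, because
$|N'|=\kappa$. For $\delta\in S$, elementarity shows that $G_{C_\delta}$
consists of the $N_\delta$-definable germs in $G_C$. Choose
$\delta\in S$ with $\cf\delta=\rho^\sharp$, so large that $G_{C_\delta}$
is cofinal in $G_C$. By Lemma~\ref{constr} there is a realization $x$ of
$C_\delta$ such that $N$ is constructed over $N_\delta\gen{x}$. The
realizations of $C_\delta$ in $N_\delta\gen{x}$ form the convex set
$\{g(x)\mid g\in G_{C_\delta}\}$. The cuts of $N_\delta\gen{x}$
immediately below and above this set have cofinalities
$(\rho^\sharp,\rho)$ and $(\rho,\rho^\sharp)$. They are not balanced, so
$N$ omits them.

Take realizations $y,z\in N'$ of $C_\delta$, with $y$ in the lower and
$z$ in the upper side of $C$. By what we have just shown,
$g^{-1}(x)\leq y$ and $z\leq g(x)$ for some $g\in G_{C_\delta}$. Hence
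$z\leq g(g(y))$. But $g$ is increasing on the realizations of $C_\delta$
and belongs to $G_C$, so $g(g(y))$ lies in the lower side of $C$. This
contradiction proves (P$_\kappa$).
\end{proof}

For part a) of Theorem~\ref{main} we also have to know that filling a
gap does not create a long exponential.

\begin{lemma}\label{pres}
Let $x$ realize a gap $C$ of a model $M$. If $M$ has no long
exponential, then neither does $N=\Pr(M\gen{x})$.
\end{lemma}
\begin{proof}
Suppose that $N$ has one. Then there is a $\emptyset$-definable family
of field intervals $R_a$, each with an exponential of length $\ell_a$,
such that $\ell_b$ is infinite for some tuple $b$ from $N$. Let $0_a$ be
the zero of $R_a$ and set $z=0_b$. Since $M$ has no jumps, part 1) of
Lemma~\ref{constr} shows that every cut of $M$ realized in $N$ is a gap.

Assume first that $z\in M$. By elementarity, $z\in R_a$ for some $a$
from $M$. The field $R_a(N)$ overlaps $R_b(N)$, so it is definably
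isomorphic to it and has a long exponential. As only gaps are realized,
$R_a(M)$ is cofinal in $R_a(N)$ and hence nonarchimedean. This
contradicts Lemma~\ref{unif}.

So $z$ realizes a gap $C'$ of $M$. We claim that there is a formula
$\psi(w,a)$ over $M$ which implies $w=0_a$, such that $\psi(z,b)$ holds
and $\ell_a$ is infinite whenever $\psi(z,a)$ holds. As $N$ is atomic
over $M\gen{x}$, either $z\in M\gen{x}$, or $z$ realizes a jump of
$M\gen{x}$, whose two ends must then realize $C'$. In both cases there
are $M$-definable functions $f_1,f_2$ such that
$f_1(x)\leq z\leq f_2(x)$ and both $f_i(x)$ realize $C'$. Since
$f_2^{-1}f_1\in G_C$, the two functions are continuous and strictly
monotone in the same direction on an interval $X$ around $C$. So if
$y\in X$ and $f_1(y)\leq z\leq f_2(y)$, then $y$ realizes $C$. Take a
formula $\varphi$ over $M$ such that $\varphi(x,\cdot)$ isolates the
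type of $b$ over $M\gen{x}$, and let $\psi(w,a)$ be
\[
w=0_a\ \wedge\ \exists y\in X\,
\bigl(\varphi(y,a)\wedge f_1(y)\leq w\leq f_2(y)\bigr)\>.
\]
If $\psi(z,a)$ holds, then $a$ has the same type over $M$ as $b$. This
proves the claim.

Choose an interval $Y$ around $C'$ such that $\psi(w,\cdot)$ is
satisfiable for all $w\in Y$. For overlapping members of the family, let
$\iota_{a,a'}:R_{a'}\to R_a$ be the definable isomorphism. We define a
function $u_a:R_a\cap Y\to R_a$ by
\[
u_a(w)\>=\>\inf\{\iota_{a,a'}(\ell_{a'})\mid\psi(w,a')\}\>.
\]
These functions are uniformly definable, and their domains cover $Y$. By
the uniqueness of the isomorphisms, any two of them differ by the
relevant isomorphism on their common domain. So whether $u_a$ is
nondecreasing, or nonincreasing, near $w$ is an $M$-definable property
of $w$ alone. The set of $w$ with neither property has empty interior
and is therefore finite. After shrinking $Y$, one of the two properties
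holds on all of $Y$, say the first.

For $n\in\N$ let $Y_n$ be the set of $w\in Y$ such that $\ell_a\geq n$
whenever $\psi(w,a)$ holds. On $R_a$ this set is defined by
$u_a(w)\geq n$. So $Y_n$ is locally a final segment of $Y$, and being
definable, it is a final segment. Since $z$ lies in all $Y_n$, so does
any $w\in Y\cap M$ above $C'$. For $a$ from $M$ with $\psi(w,a)$, the
length $\ell_a$ is infinite. This contradicts our hypothesis on $M$.
\end{proof}

\section{Proof of the main theorems}\label{sectprf}
\noindent
{\bf Proof of Theorem~\ref{main}}:
\sn
a): A long exponential remains long in every elementary extension, so
the condition is necessary by Proposition~\ref{obstr}. Conversely,
assume that $M$ has no long exponential. Set $N_0=M$ and take unions at
limit stages. As long as $N_\alpha$ has a symmetric gap, let $x$ realize
one and set $N_{\alpha+1}=\Pr(N_\alpha\gen{x})$. Each $N_\alpha$ is
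constructed over $M$, and by Lemma~\ref{pres} it has no long
exponential. By Proposition~\ref{bound} it has no $\mu^+$-sequence, so
$|N_\alpha|\leq2^\mu$ by Lemma~\ref{seq}. Hence the process stops, and
its last model is symmetrically complete.

\sn
b): If no model of $T$ has a long exponential, we proceed in the same
way with balanced cuts in place of symmetric gaps. Lemma~\ref{pres} is
not needed here.

Conversely, let $N$ be an extremely symmetrically complete model of $T$.
We claim that each descending sequence of nonempty definable sets
$Q_n\subseteq N^k$, $n\in\N$, has a common point. By taking projections
and then fibers, we may assume that $k=1$. There is a common point in
$\U$. If it is not in $N$, it realizes a cut of $N$, and one side of
this cut has uncountable cofinality. Each $Q_n$ contains all elements of
this side that are close enough to the cut, and the claim follows. Now
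suppose that some model of $T$ has a long exponential. Take a
$\emptyset$-definable family of exponentials that contains it, and let
$Q_n$ be the set of parameters for which the length is at least $n$. By
the claim, $N$ has a long exponential, contrary to
Proposition~\ref{obstr}.

\smallskip
It remains to prove the embedding property. A model realizes all jumps
of its definably closed subsets. If it is symmetrically complete, it
also realizes their symmetric gaps, since an omitted cut would extend
with the same cofinality. Likewise, if it is extremely symmetrically
complete, it realizes their balanced cuts. So in both cases the
constructed model can be embedded step by step.\qed

\begin{remark}
Shelah \cite{S2} fills all symmetric gaps of a model $M$ simultaneously,
and he denotes by $\alpha(M)$ the number of rounds needed to reach a
symmetrically complete model. In Claim~1.4(4) and Discussion~1.5 he
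shows that $\alpha(M)\geq\lambda$, for a Ramsey cardinal $\lambda>|M|$,
implies that the process never ends for some model of cardinality $|T|$.
He conjectures that a cardinal of about $\beth_{|M|^+}$ suffices. For
o-minimal fields our results give $\lambda=\mu^{++}$. Indeed, each of
his rounds can be carried out one symmetric gap at a time. If $M$ has no
long exponential, then by Lemma~\ref{pres} and Proposition~\ref{bound},
the model reached after $\mu^+$ rounds has no $\mu^+$-sequence. Any
symmetric gap of it would thus have appeared earlier and been filled. So
$\alpha(M)\leq\mu^+$. If $M$ has a long exponential, then so does a
submodel of cardinality $|T|$, and Proposition~\ref{obstr} applies.
\end{remark}

\noindent
{\bf Proof of Corollary~\ref{poly}}:
\sn
Conditions a) and b) are equivalent by Theorem~\ref{main}. Assume b) and
take a definable function $f$. By Lemma~\ref{logder},
$y|f'(y)|\leq2m|f(y)|$ for large $y$. So $|f(y)|y^{-2m}$ is ultimately
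nonincreasing, which proves c).

Now assume that $M$ has a long exponential. By (T3) we can take it to be
defined on the field $M$ itself. Choose a $\emptyset$-definable family
that contains it. Let $f(s)$ be the infimum of the values $g(s)$ over
the members $g$ that restrict to an exponential of length $s$, and set
$f(s)=0$ if there are none. Then $f$ is $\emptyset$-definable and
$f(n)\geq2^n$ for all positive integers $n$. In the archimedean model,
$f$ is therefore not ultimately bounded by any power. The same then
holds in $M$, so c) fails.\qed

\begin{remark}\label{example}
Take a nonarchimedean model $K$ of the theory of $(\R,+,\cdot,\exp)$,
which is o-minimal \cite{W}, and a positive infinite $\ell\in K$. The
o-minimal field $M=(K,+,\cdot,\exp|_{[0,\ell]})$ has a long exponential.
Nevertheless it is polynomially bounded. To see this, fix a formula in
its language. For real $\ell$ and real parameters, any function that
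this formula defines is ultimately zero or asymptotic to some $cy^q$
with $q$ rational \cite{vdD1}. The set of exponents $q$ obtained as
$\ell$ and the parameters vary is definable in $(\R,+,\cdot,\exp)$.
Being countable, it is finite. So a single power ultimately bounds all
these functions, and this statement transfers to $K$.
\end{remark}

\noindent
{\bf Proof of Theorem~\ref{fields}}:
\sn
Call an ordered set \textbf{admissible} if it has no balanced cut with a
nonempty upper side. By (\ref{Vcof}), the rank of a symmetrically
complete ordered field is admissible. We first show:
\sn
$(*)$ \ {\it If an admissible ordered set $J$ contains $\rk M$, then $M$
has a symmetrically complete elementary extension $N$ with
$\rk N\simeq J$.}

\smallskip
Consider the elementary extensions $N$ of $M$ together with an embedding
$\rk N\to J$ over $\rk M$. By Lemma~\ref{seq}, their cardinalities are
at most $2^{|J|+\aleph_0}$. So there is a maximal such pair. By
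Lemma~\ref{unif}, Lemma~\ref{rank} applies to $N$. Note that $N\gen{y}$
is a model for every $y$. A positive infinite element of $N\gen{y}$ has
a class outside $\rk N$ if and only if it realizes $W^+$ for some convex
subring $W$ of $N$.

Suppose that some $j\in J$ is not in the image of $\rk N$. It determines
a cut of $\rk N$ and hence a convex subring $V$. Let $y$ realize $V^+$.
By Lemma~\ref{rank}, the class of $y$ is the only new element of
$\rk N\gen{y}$. Sending it to $j$ contradicts maximality. So
$\rk N\simeq J$.

Now let $x$ realize a gap of $N$. By maximality, $N\gen{x}$ contains a
new class. Thus the gap is equivalent to $V^+$ for some proper convex
subring $V$. By (\ref{Vcof}) and the admissibility of $J$, it is not
symmetric. This proves $(*)$.

\sn
a): The condition is clearly necessary. If it holds, apply $(*)$ with
$J=\rk K$. By \cite[Theorems~4 and~5, Corollary~6]{KKS}, a
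nonarchimedean symmetrically complete ordered field is isomorphic to the
power series field $\R((G))$, where $G$ is the Hahn product of copies of
$\R$ indexed by the reversed rank. Hence $N\simeq K$ as ordered fields.

\sn
b): Let $N\simeq\R((G))$ be any symmetrically complete extension of $M$.
By Lemma~\ref{seq}, $G$ has a $\rho$-sequence for each uncountable
regular $\rho<d(M)$. It also has an $\aleph_1$-sequence, because the
nonempty admissible set $\rk N$ has uncountable coinitiality. Since
$d(G)$ is regular, it follows that $d(G)\geq\theta$. So for each
$\rho<\theta$, the group $G$ has a well ordered subset of cardinality
$\rho$. All of its subsets are supports of power series. Hence
$|N|\geq2^{<\theta}$.

For the converse, note that $\theta$ is regular by Lemma~\ref{seq}. It
suffices to embed $\rk M$ in an admissible set $J$ without
$\theta$-sequences. Indeed, by Lemma~\ref{seq} the model $N$ given by
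$(*)$ then has no $\theta$-sequence, and $|N|\leq2^{<\theta}$.

We apply Theorem~\ref{main} and Corollary~\ref{poly} to a countable
nonarchimedean real closed field. The rank $P$ of the resulting field is
nonempty and admissible, and it has no $\aleph_2$-sequence. By
admissibility, $P$ has two elements $p<q$, and the open interval $(p,q)$
has cofinality and coinitiality $\aleph_1$.

Let $L$ be the set of initial segments of $\rk M$, ordered by inclusion.
It is a complete order with endpoints, contains a copy of $\rk M$, and
has no $\theta$-sequence. For $s\in L$ let $P_s$ be a copy of the
interval of $P$ with ends $p$ and $q$, where
\sn
$\bullet$ \ $p$ is left out if and only if
$\cf\{s'\in L\mid s'<s\}\leq\aleph_0$,
\sn
$\bullet$ \ $q$ is left out if and only if
$\ci\{s'\in L\mid s'>s\}=\aleph_0$.
\sn
Let $J$ be the ordered sum of the $P_s$, $s\in L$. It contains a copy of
$\rk M$ and has no $\theta$-sequence.

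Take a cut of $J$ with a nonempty upper side. If it divides some $P_s$,
then it has the cofinality of a cut of $P$ with two nonempty sides and
is not balanced. Otherwise it comes from a cut $(D,E)$ of $L$. Suppose
that $E$ has a minimum. If $\cf D\leq\aleph_0$, then our cut has
cofinality $(\cf D,\aleph_1)$; if $\cf D>\aleph_0$, it has cofinality
$(\cf D,1)$. Suppose that $E$ has no minimum, so that $D$ has a maximum.
If $\ci E=\aleph_0$, then our cut has cofinality $(\aleph_1,\aleph_0)$;
if $\ci E>\aleph_0$, it has cofinality $(1,\ci E)$. In none of these
cases is it balanced. Hence $J$ is admissible.\qed

\begin{thebibliography}{99}
\bibitem{vdD1} L.~van den Dries, \emph{A generalization of the
Tarski--Seidenberg theorem, and some nondefinability results}, Bull.\
Amer.\ Math.\ Soc.\ {\bf 15} (1986), 189--193.

\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal
structures}, London Math.\ Soc.\ Lecture Note Ser.\ {\bf 248}, Cambridge
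University Press, 1998.

\bibitem{EPR} P.~Eleftheriou, Y.~Peterzil and J.~Ramakrishnan,
\emph{Interpretable groups are definable}, J.\ Math.\ Log.\ {\bf 14}
(2014); arXiv:1110.6581.

\bibitem{Fr} P.~Freni, \emph{$T$-convexity, weakly immediate types, and
$T$-$\lambda$-spherical completions of o-minimal structures},
arXiv:2404.07646.

\bibitem{Hd} F.~Hausdorff, \emph{Grundz\"uge einer Theorie der
geordneten Mengen}, Math.\ Ann.\ {\bf 65} (1908), 435--505.

\bibitem{KKS2} F.-V.~Kuhlmann, S.~Kuhlmann and S.~Shelah,
\emph{Exponentiation in power series fields}, Proc.\ Amer.\ Math.\ Soc.\
{\bf 125} (1997), 3177--3183.

\bibitem{KKS} K.~Kuhlmann, F.-V.~Kuhlmann and S.~Shelah,
\emph{Symmetrically complete ordered sets, abelian groups and fields},
Israel J.\ Math.\ {\bf 208} (2015), 261--290. Numbering as in
arXiv:1308.0780, version of August 2013.

\bibitem{OPP} M.~Otero, Y.~Peterzil and A.~Pillay, \emph{On groups and
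rings definable in o-minimal expansions of real closed fields}, Bull.\
London Math.\ Soc.\ {\bf 28} (1996), 7--14.

\bibitem{Pe} Y.~Peterzil, \emph{Returning to semi-bounded sets}, J.\
Symbolic Logic {\bf 74} (2009), 597--617.

\bibitem{PeS} Y.~Peterzil and S.~Starchenko, \emph{A trichotomy theorem
for o-minimal structures}, Proc.\ London Math.\ Soc.\ (3) {\bf 77}
(1998), 481--523.

\bibitem{PiS} A.~Pillay and C.~Steinhorn, \emph{Definable sets in
ordered structures I}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 295} (1986),
565--592.

\bibitem{S1} S.~Shelah, \emph{Vive la diff\'erence II. The Ax--Kochen
isomorphism theorem}, Israel J.\ Math.\ {\bf 85} (1994), 351--390.

\bibitem{S2} S.~Shelah, \emph{Quite complete real closed fields}, Israel
J.\ Math.\ {\bf 142} (2004), 261--272. Numbering as in the expanded
version of April 2016, arXiv:math/0112212.

\bibitem{Tr} M.~Tressl, \emph{The elementary theory of Dedekind cuts in
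polynomially bounded structures}, Ann.\ Pure Appl.\ Logic {\bf 135}
(2005), 113--134.

\bibitem{W} A.~J.~Wilkie, \emph{Model completeness results for
expansions of the ordered field of real numbers by restricted Pfaffian
functions and the exponential function}, J.\ Amer.\ Math.\ Soc.\ {\bf 9}
(1996), 1051--1094.
\end{thebibliography}
\end{document}
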